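\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}[defin]{Example}
\newtheorem{remark}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{thm}[defin]{Theorem}

\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\pp}{\mathbb P}

\title[Adjoint Hypersurfaces by Restriction and Division]{Adjoint Hypersurfaces of Polytopes by Restriction and Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

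\begin{document}

\subjclass[2020]{Primary: 14N20, 52B11, 14J70}

\begin{abstract}
Br\"user and Weigert characterized the adjoint of an arbitrary convex polytope by its degree and by lower bounds for its order of vanishing at finitely many points. Their proof passes through linear spaces of all dimensions and through the theory of canonical forms. We give a short elementary proof. Uniqueness follows from a single induction on the number of defining inequalities, in which a polynomial is either restricted to a facet or divided by the equation of that facet. The version of the theorem for linear spaces of all dimensions is obtained at the same time.
\end{abstract}
\maketitle

\section{Introduction}

Adjoints of polygons go back to the work of Wachspress on rational finite elements \cite{Wac75}. Warren extended them to convex polytopes of any dimension \cite{War96}, and they have since reappeared as numerators of canonical forms of positive geometries \cite{ABL17}.

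Fix a convex polytope $P\subseteq\R^n$, $n\geq1$, with $d$ facets and with the origin in its interior. We regard $\R^n$ as the real part of the chart $X_0=1$ of complex projective space $\pp^n$. Let
\[
P^\circ=\{v\in(\R^n)^\vee\mid \langle v,y\rangle\geq-1\text{ for all }y\in P\}
\]
be the polar dual, and write $V(\cdot)$ for the set of vertices of a polytope. The facet hyperplanes of $P$ are the zero sets of the $d$ linear forms
\[
l_v=X_0+v_1X_1+\dots+v_nX_n,\qquad v\in V(P^\circ).
\]

\begin{defin}
Let $\cT$ be a triangulation of $P^\circ$ without additional vertices. The \emph{adjoint} of $P$ is
\begin{equation}\label{eq:adj}
\adj_P=\sum_{\sigma\in\cT}\vol(\sigma)\prod_{v\in V(P^\circ)\setminus V(\sigma)}l_v,
\end{equation}
where $\sigma$ runs over the $n$-dimensional simplices.
\end{defin}

The sum is the same for every $\cT$ \cite[Theorem 4]{War96}. It is homogeneous of degree $d-n-1$, and it is nonzero because its value at $(1,0,\dots,0)$ is $\vol(P^\circ)$.

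Kohn and Ranestad described the adjoint by interpolation when no point lies on more than $n$ facet hyperplanes, and asked for a description that works for all polytopes \cite[Problem 2]{KR20}. Br\"user and Weigert found one \cite{BW25}. To state it, let $\cR_0(P)$ be the finite set of points $x\in\pp^n$ such that $\{x\}$ is an intersection of facet hyperplanes. If $m_P(x)$ facet hyperplanes pass through such a point, put
\[
\ord_P(x)=\begin{cases}m_P(x)-n&\text{if $x$ is a vertex of $P$,}\\ m_P(x)-n+1&\text{otherwise.}\end{cases}
\]
We write $\mu_x(f)$ for the order of vanishing of $f$ at $x$.

\begin{thm}[{\cite[Theorem 1.3]{BW25}}]\label{thm:points}
A homogeneous polynomial $f\in\C[X_0,\dots,X_n]$ of degree $d-n-1$ satisfies
\[
\mu_x(f)\geq\ord_P(x)\qquad\text{for all }x\in\cR_0(P)
\]
if and only if it is a scalar multiple of $\adj_P$.
\end{thm}

There is a companion statement for the set $\cL(P)$ of all nonempty intersections of facet hyperplanes. The orders that occur in it are recalled in Definition \ref{def:order}.

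\begin{thm}[{\cite[Theorem 1.4]{BW25}}]\label{thm:flats}
A homogeneous polynomial $f\in\C[X_0,\dots,X_n]$ of degree $d-n-1$ satisfies
\[
\mu_L(f)\geq\ord_P(L)\qquad\text{for all }L\in\cL(P)
\]
if and only if it is a scalar multiple of $\adj_P$.
\end{thm}

Every full-dimensional projective polytope can be brought into the position of $P$ by a change of coordinates, so the normalization is no restriction.

The difficult part of both theorems is uniqueness. In \cite{BW25} the conditions at points are first propagated to all of $\cL(P)$. A solution $f$ is then turned into a differential form, whose residues are shown to solve the corresponding problems for the facets. A further argument excludes that $f$ vanishes on a facet hyperplane. Finally the scalars on different facets are matched by iterated residues, and the uniqueness of canonical forms is invoked. Baumbach and Winter recently remarked that the known proofs of uniqueness depend on tools of this kind \cite[Section 3.1]{BaW26}.

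Our proof needs none of these steps, and its uniqueness part uses conditions at points only. We allow a polytope to be given by any list of linear inequalities, including redundant, repeated and zero ones. The interpolation problem is then preserved by restriction to a facet and by division by the equation of that facet. We prove by induction that it has at most one solution up to scaling, and no nonzero solution if one more order of vanishing is demanded at a vertex. The second assertion makes the induction work: deleting an essential inequality uncovers a new vertex, and at this vertex one more order of vanishing is already known.

Section \ref{sec:ack} records the ideas taken from earlier work, and Section \ref{sec:prelim} fixes notation. The whole proof is contained in Section \ref{sec:proof}. Section \ref{sec:ex} gives two examples and a supplementary remark.

\section{Acknowledgements}\label{sec:ack}

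The two theorems are due to Br\"user and Weigert. So is the idea of proving existence with a pulling triangulation adapted to $L$, and Section \ref{sec:existence} is a shortened form of their argument. The closest precursor of our uniqueness proof is the induction of Kohn and Ranestad for simple arrangements \cite[Section 2]{KR20}, which also compares $P$ with a facet and with the polytope obtained by dropping that facet.

Restriction and division form a classical method in interpolation. Ardila and Postnikov \cite{AP10} and Lenz \cite{Len12} apply it, as deletion and contraction, to power ideals of lists of linear forms, and they too admit repeated and zero forms. Our conditions are of the type $k=-1$ in \cite{Len12}. In that case the main theorem there imposes the weaker bound at every point of $\cR_0(P)$, so it does not distinguish vertices from other points. What we add is the inductive statement of Proposition \ref{prop:unique}, which brings in convexity, and the exchange of zero forms for a missing vertex in its proof. No result of the papers named in this section is used.

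\section{Preliminaries and Notation}\label{sec:prelim}

A \emph{polytope in $\pp^n$} is the image of $C\setminus\{0\}$ for a full-dimensional polyhedral cone $C\subseteq\R^{n+1}$ that is pointed, meaning that it contains no line. Distinct rays of $C$ give distinct points of $\pp^n$, and the extreme rays give the vertices. We use basic facts on faces and polarity as in \cite[Lectures 1 and 2]{Zie95}. The empty set counts as a face, of dimension $-1$. The symbol $[E]$ is $1$ if the statement $E$ holds and $0$ otherwise.

For a nonempty linear space $L\subseteq\pp^n$ with ideal $\cI(L)$ and a homogeneous polynomial $f$, set
\[
\mu_L(f)=\sup\{k\geq0\mid f\in\cI(L)^k\}.
\]
If $L$ is a point $x$, this is the lowest degree in the Taylor expansion of $f$ at a vector representing $x$. Hence $\mu_x(f)>\deg f$ forces $f=0$. Moreover, if $l$ is a nonzero linear form with zero set $H$, then
\begin{equation}\label{eq:mu}
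\mu_x(f|_H)\geq\mu_x(f)\quad\text{for }x\in H,\qquad\qquad \mu_x(lg)=\mu_x(g)+[x\in H].
\end{equation}
Homogeneous polynomials of negative degree are zero.

\begin{defin}\label{def:order}
If $L\in\cL(P)$ lies in exactly $m_P(L)$ facet hyperplanes, its \emph{order} is
\[
\ord_P(L)=m_P(L)-\codim L+[\dim(L\cap P)<\dim L].
\]
\end{defin}

The set $L\cap P$ is a face of $P$. In particular a point $x\in\cR_0(P)$ is a vertex if and only if it lies in $P$, and the two definitions of its order agree:
\begin{equation}\label{eq:ord}
\ord_P(x)=m_P(x)-n+[x\notin P].
\end{equation}

\section{Proof of Theorems \ref{thm:points} and \ref{thm:flats}}\label{sec:proof}

We show that the adjoint satisfies the conditions along all of $\cL(P)$, and that the conditions at $\cR_0(P)$ leave room for only one polynomial up to scaling.

\subsection{Existence}\label{sec:existence}

\begin{prop}\label{prop:exist}
We have $\mu_L(\adj_P)\geq\ord_P(L)$ for every $L\in\cL(P)$.
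\end{prop}

\begin{proof}
Put $c=\codim L$. The forms $l_v$, $v\in V(\sigma)$, of a simplex $\sigma$ are linearly independent, so at most $c$ of them vanish on $L$. Each summand of \eqref{eq:adj} therefore has at least $m_P(L)-c$ factors in $\cI(L)$. This settles the case $\dim(L\cap P)=\dim L$.

Suppose that $\dim(L\cap P)<\dim L$. The facet hyperplanes containing the face $L\cap P$ intersect in its span, so some $l_u$ vanishes on $L\cap P$ but not on $L$. Choose $\cT$ by triangulating the boundary of $P^\circ$ and joining $u$ to the simplices in the facets that do not contain $u$. By polarity, for each $\sigma\in\cT$ there is then a vertex $w$ of $P$ with
\[
l_u(w)\neq0,\qquad l_v(w)=0\quad\text{for all }v\in V(\sigma)\setminus\{u\}.
\]
If $c$ of the forms of $\sigma$ vanished on $L$, they would cut out $L$, and $l_u$ would not be among them. This would give $w\in L\cap P$, contradicting $l_u(w)\neq0$. So each summand has at least $m_P(L)-c+1$ factors in $\cI(L)$.
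\end{proof}

\subsection{Uniqueness}

Let $A=(l_1,\dots,l_d)$ be a list of linear forms on $\R^{n+1}$, where now $n\geq0$ and $d$ is the length of the list. Forms may be repeated, and they may be zero. If the cone
\[
C(A)=\{y\in\R^{n+1}\mid l_1(y)\geq0,\dots,l_d(y)\geq0\}
\]
is full-dimensional and pointed, we say that $A$ \emph{presents} the corresponding polytope $Q\subseteq\pp^n$. Being pointed means that $A$ has rank $n+1$. Let $m_A(x)$ be the number of indices $i$ with $l_i(x)=0$. We call $x\in\pp^n$ a \emph{node} of $A$ if the forms of $A$ that vanish at $x$ have rank $n$.

\begin{defin}
Let $A$ present $Q$ and let $S$ be any subset of $Q$. We denote by $W(A,S)$ the vector space of homogeneous polynomials $f\in\C[X_0,\dots,X_n]$ of degree $d-n-1$ with
\begin{equation}\label{eq:W}
\mu_x(f)\geq m_A(x)-n+[x\notin S]\qquad\text{for all nodes $x$ of $A$.}
\end{equation}
\end{defin}

\begin{prop}\label{prop:unique}
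Let $A$ present $Q$ and let $S\subseteq Q$. Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\dim W(A,S)\leq1$;
\item $W(A,S)=0$ if $S$ misses a vertex of $Q$;
\item $W(A,S)=0$ if $A$ contains the zero form.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $d$, for all $n$ at once.

\emph{Zero forms.} Suppose that $A$ contains zero forms. Replace each of them by a fixed nonzero form $h$ of $A$, and replace $S$ by $S\cap\{h=0\}$. This changes neither $d$, nor $Q$, nor the nodes. At a node with $h(x)=0$ the bound \eqref{eq:W} stays the same. At any other node $m_A(x)$ drops by at least one, while $[x\notin S]$ rises by at most one. So the space $W(A,S)$ can only grow. The new set $S$ misses a vertex, because $Q\not\subseteq\{h=0\}$. It therefore suffices to prove (a) and (b) for lists of length $d$ without zero forms, and we assume that $A$ is such a list.

If $n=0$, then $Q$ is a single node $x$, every $f$ is a multiple of $X_0^{d-1}$, and $x\notin S$ forces $f(x)=0$. So (a) and (b) hold. This includes the base case $d=1$. From now on let $n\geq1$.

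\emph{Restriction and division.} Choose a facet of $Q$. If $S$ misses a vertex, choose a facet through such a vertex. Its hyperplane $H$ is the zero set of a form $l$ of $A$. Let $A'$ be the list $A$ with one copy of $l$ deleted, and let $A''$ be the restriction of $A'$ to $H\cong\pp^{n-1}$. Then $A''$ presents the facet $Q\cap H$. The nodes of $A'$ and of $A''$ are nodes of $A$.

Let $f\in W(A,S)$. In passing from $A$ to $A''$, each of the numbers $d$, $n$ and $m_A(x)$, $x\in H$, drops by one. Hence \eqref{eq:mu} gives
\begin{equation}\label{eq:restrict}
f|_H\in W(A'',S\cap H).
\end{equation}
If $f|_H=0$, then $f=lg$ with $\deg g=(d-1)-n-1$, and \eqref{eq:mu} gives
\begin{equation}\label{eq:divide}
\mu_x(g)\geq m_{A'}(x)-n+[x\notin S]\qquad\text{for all nodes $x$ of $A$.}
\end{equation}

\emph{Case 1: $l$ is proportional to a form of $A'$.} Then $A''$ contains the zero form, so $f|_H=0$ by \eqref{eq:restrict} and (c) for $A''$. The factor of proportionality is positive since $C(A)$ is full-dimensional, so $A'$ still presents $Q$. By \eqref{eq:divide}, division by $l$ embeds $W(A,S)$ into $W(A',S)$. Thus (a) and (b) follow by induction.

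\emph{Case 2: $l$ is not proportional to a form of $A'$.} We claim that $f|_H=0$ implies $f=0$. Given this, restriction embeds $W(A,S)$ into $W(A'',S\cap H)$, and (a) and (b) follow by induction and the choice of the facet.

So let $f=lg$. If $A'$ has rank $n$, its common zero $x$ is a node of $A$. Then \eqref{eq:divide} gives $\mu_x(g)\geq d-1-n>\deg g$, so $g=0$. Otherwise $A'$ has rank $n+1$ and presents a polytope $Q'\supseteq Q$, and $g\in W(A',S)$ by \eqref{eq:divide}. No form of $A'$ vanishes identically on $H$, so all of them are positive in the relative interior of the facet $C(A)\cap\{l=0\}$. Hence $C(A')$ extends beyond this facet, and some vertex of $Q'$ lies outside $Q$. This vertex is not in $S$, so $g=0$ by (b) for $A'$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:points} and \ref{thm:flats}]
The list $A=(l_v)_{v\in V(P^\circ)}$ presents $P$, and its set of nodes is $\cR_0(P)$. By \eqref{eq:ord} the polynomials satisfying the conditions of Theorem \ref{thm:points} form the space $W(A,P)$. Those satisfying the conditions of Theorem \ref{thm:flats} form a subspace of it. This subspace contains $\adj_P\neq0$ by Proposition \ref{prop:exist}, while $\dim W(A,P)\leq1$ by Proposition \ref{prop:unique}. So both spaces equal $\C\cdot\adj_P$.
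\end{proof}

In particular the conditions at $\cR_0(P)$ imply those along all of $\cL(P)$. This is the reduction that is proved separately in \cite[Section 5]{BW25}.

\section{Examples and Counterexamples}\label{sec:ex}

Nothing in this section is needed for the proof. The first example shows that redundant, repeated and zero forms all arise from a very small polytope.

\begin{ex}
The list
\[
A=(X_0+X_1,\;X_0-X_1,\;X_0+X_2,\;X_0-X_2,\;X_3)
\]
presents a pyramid $Q\subseteq\pp^3$ over a square. Restricting successively to the zero sets of $X_0+X_1$, $X_0+X_2$ and $X_0$ produces the lists
\[
(2X_0,\;X_0+X_2,\;X_0-X_2,\;X_3),\qquad(2X_0,\;2X_0,\;X_3),\qquad(0,\;X_3).
\]
They present a triangle with a redundant form, an edge with a repeated form, and the apex with a zero form. The first two restrictions fall under Case 2, so a linear form $f\in W(A,Q)$ is determined by its values on the edge. The third falls under Case 1, so on the edge $f$ is a multiple of $X_0$. Indeed $W(A,Q)=\C\cdot X_0$: the nodes with a positive bound in \eqref{eq:W} are $(0:0:0:1)$, $(0:0:1:0)$ and $(0:1:0:0)$.
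\end{ex}

\begin{ex}
The hypothesis $S\subseteq Q$ in Proposition \ref{prop:unique} cannot be dropped. The list $(X_0,X_1,X_0+X_1)$ presents a segment in $\pp^1$ and has three nodes. If $S$ contains all three, then \eqref{eq:W} imposes no condition, and the solutions form the two-dimensional space of all linear forms.
\end{ex}

\begin{remark}
The only cited result about adjoints that we used is Warren's theorem that \eqref{eq:adj} does not depend on $\cT$. It can be recovered from Proposition \ref{prop:unique}, together with the familiar cancellation of poles across the interior walls of a triangulation (compare \cite{ABL17}).

Fix any $\cT$ and a point $x\in\cR_0(P)$, represented by a real vector. If $x\in P$, the first paragraph of the proof of Proposition \ref{prop:exist} shows that the sum \eqref{eq:adj} has order at least $\ord_P(x)$ at $x$. If $x\notin P$, the numbers $l_v(x)$ take both signs, so the hyperplane $E=\{v\mid l_v(x)=0\}$ meets the interior of $P^\circ$. A simplex with fewer than $n$ vertices on $E$ contributes a summand of order at least $m_P(x)-n+1$. The other simplices come in pairs $\sigma_a=\conv(\tau,a)$ and $\sigma_b=\conv(\tau,b)$, with a common facet $\tau\subseteq E$ and with $a,b$ on opposite sides of $E$. Such a pair contributes
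\[
\bigl(\vol(\sigma_a)\,l_b+\vol(\sigma_b)\,l_a\bigr)\prod_{v\notin V(\sigma_a)\cup V(\sigma_b)}l_v.
\]
The first factor vanishes at $x$, since $\vol(\sigma_a):\vol(\sigma_b)=|l_a(x)|:|l_b(x)|$. So do $m_P(x)-n$ factors of the product.

Hence for every $\cT$ the sum \eqref{eq:adj} satisfies the conditions of Theorem \ref{thm:points}. By Proposition \ref{prop:unique}(a) any two of these sums are proportional, and they are equal because each has the value $\vol(P^\circ)$ at $(1,0,\dots,0)$.
\end{remark}

\end{document}
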